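\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\im}{im}

\title{Ends of groups and restrictions on relatively Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We give a short proof of the theorem of Tsouvalas and Zhu that a group with a relatively Anosov representation into $\SL_3(\R)$ is virtually a free group or a surface group. The proof examines the complement of the limit hyperplanes of a one-ended subgroup, and makes no use of the peripheral structure. The same approach proves their theorem on relatively $k$-Anosov representations into $\Sp_{2m}(\R)$ for odd $k$, with the free products of nilpotent groups in its conclusion replaced by free groups.
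\end{abstract}

\maketitle

\section{Introduction}

This note concerns the groups which admit relatively Anosov representations into a given Lie group. These representations \cite{KL,Zhu,ZZ} extend the Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW} to relatively hyperbolic groups, much as geometric finiteness extends convex cocompactness. As in \cite[\S3]{TZ}, relatively hyperbolic groups are finitely generated and non-elementary, and \emph{surface group} refers to a closed hyperbolic surface.

Canary and Tsouvalas \cite{CT} showed that torsion-free Anosov subgroups of $\SL_3(\R)$ are free groups or surface groups. Our main purpose is to give a simpler proof of the relative version.

\begin{theorem}[Tsouvalas--Zhu {\cite[Thm.\ 1.1]{TZ}}]\label{thm:SL3}
If $(\Gamma,\Pc)$ has a relatively $1$-Anosov representation into $\SL_3(\R)$, then some finite-index subgroup of $\Gamma$ is a free group or a surface group.
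\end{theorem}

The method also applies to symplectic groups.

\begin{theorem}\label{thm:Sp}
If $(\Gamma,\Pc)$ has a relatively $k$-Anosov representation into $\Sp_{2m}(\R)$ for some odd $k\leq m$, then some finite-index subgroup of $\Gamma$ is a free group or a surface group.
\end{theorem}

\begin{corollary}\label{cor:SL}
The same conclusion holds if $(\Gamma,\Pc)$ has a relatively $(2q+1)$-Anosov representation into $\SL_{4q+2}(\R)$.
\end{corollary}

These two statements sharpen \cite[Thm.\ 1.2, Cor.\ 1.3]{TZ}, which allow free products of arbitrary nilpotent groups. For Anosov representations, Theorem~\ref{thm:Sp} is due to Dey--Greenberg--Riestenberg \cite{DGR} and, independently, to Pozzetti--Tsouvalas \cite{PT}.

The proofs in \cite{TZ} split $\Gamma$ relative to $\Pc$ using Bowditch's theory \cite{Bow12}, and study the vertex groups through invariant properly convex domains. Parabolic vertex groups need separate treatment. They are virtually nilpotent by \cite{ZZ}, and in $\SL_3(\R)$ they are virtually cyclic by Douba and Tsouvalas' classification of regular $\mathbb{Z}^2$ subgroups \cite{DT}. The symplectic case also needs Zariski-dense deformations of Anosov free subgroups, together with Benoist's work on convex cones \cite{Ben}.

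None of these results is used here. After removing torsion, a group which is not free has a one-ended subgroup $H$. Let $\Omega_H$ be the complement in projective space of the limit hyperplanes of $H$. If $\Omega_H$ is empty, then the Bowditch boundary is a circle. Otherwise $\Omega_H$ is convex. In $\SL_3(\R)$ it then turns out to be a plane on which all of $\Gamma$ acts properly. In a symplectic group, the sign of $\omega(v,hv)$, for $[v]\in\Omega_H$, would give $H$ more than one end. We never ask that $\Omega_H$ be properly convex, or that $H$ be non-elementary or relatively hyperbolic, so parabolic subgroups are not a separate case.

The proof starts from the definition of a relatively Anosov representation and quotes only classical results, which are stated in \S\ref{sec:prelim}. As in \cite{CT,TZ}, the convergence group theorem identifies the group once its boundary is known to be a circle. Geometric finiteness plays no role, so the results also hold for finitely generated non-elementary $\mathsf{P}_k$-transverse groups in the sense of \cite{CZZ}.

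Several ideas come from earlier work. For Anosov representations, the domain $\Omega_H$ appears in Danciger--Gu\'eritaud--Kassel \cite{DGK}. The passage to a one-ended free factor, and the argument with a projective line in \S\ref{sec:SL3}, are from \cite[\S3]{CT}. The use of cut pairs in Proposition~\ref{prop:dichotomy} follows Zimmer \cite{Zim}. The antisymmetry in \S\ref{sec:Sp} is the one which \cite{DGR,PT} exploit along a circle in the Gromov boundary. What we add is to work with the ends of the group in place of its boundary, which lets these ideas apply directly to an arbitrary one-ended subgroup.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convergence groups and relatively hyperbolic groups}
Write $\Lambda=\partial(\Gamma,\Pc)$ for the Bowditch boundary. All we need to know about $(\Gamma,\Pc)$ is that $\Gamma$ is finitely generated and acts on the compact metrizable space $\Lambda$ as a non-elementary convergence group with limit set $\Lambda$ \cite{Bow12}.

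We recall the basic properties of such actions \cite{Tuk94,Bow99}. The space $\Lambda$ is infinite, the kernel of the action is finite, and $\Gamma$ contains a non-abelian free group. The action determines a compact metrizable topology on $\overline\Gamma=\Gamma\sqcup\Lambda$, in which $\Gamma$ is open, dense and discrete. If $\gamma_n\to x\in\Lambda$, then
\begin{itemize}
\item[(C1)] $\gamma_ns\to x$ for every $s\in\Gamma$;
\item[(C2)] if also $\gamma_n^{-1}\to y$, then $\gamma_nz\to x$ for every $z\in\Lambda\smallsetminus\{y\}$.
\end{itemize}
The \emph{limit set} of a subgroup $H$ is the compact $H$-invariant set $\Lambda_H=\overline H\cap\Lambda$. By (C1), it does not change on passing to a finite-index subgroup.

\subsection{Circles and surfaces}
We use three standard results.

\begin{theorem}[see {\cite[Thm.\ 28.14]{Wil}}]\label{thm:circle}
Let $M$ be a compact connected metrizable space with more than one point. If $M\smallsetminus\{x,y\}$ is disconnected for all distinct $x,y\in M$, then $M\cong S^1$.
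\end{theorem}

\begin{theorem}[\cite{Tuk88,Gab,CJ}]\label{thm:convergence}
A convergence group of orientation-preserving homeomorphisms of $S^1$ is isomorphic to a Fuchsian group.
\end{theorem}

\begin{theorem}[see {\cite[\S4.2.2]{Sti}}]\label{thm:open}
A connected non-compact surface has free fundamental group.
\end{theorem}

We need Theorem~\ref{thm:convergence} only for torsion-free groups, where it is due to Tukia.

\subsection{Ends and splittings}
A subset $E$ of a group $H$ is \emph{almost invariant} if, for each $s\in H$, we have $hs\in E$ for all but finitely many $h\in E$. We call $H$ \emph{one-ended} if it is infinite, finitely generated, and all its almost invariant subsets are finite or cofinite. Finite-index subgroups of one-ended groups are one-ended, and free groups are not one-ended; see \cite{SW}.

Stallings' theorem \cite{Sta} says that a non-trivial finitely generated torsion-free group is one-ended, infinite cyclic, or a non-trivial free product. Grushko's theorem (see \cite{SW}) says that the minimal number of generators is additive under free products.

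\begin{lemma}\label{lem:stallings}
A finitely generated torsion-free group which is not free has a one-ended subgroup.
\end{lemma}

\begin{proof}
Choose a non-free subgroup $H$ with as few generators as possible. If $H$ were a non-trivial free product, both factors would have fewer generators, so they and $H$ would be free. Hence $H$ is one-ended by Stallings' theorem.
\end{proof}

\subsection{Relatively Anosov representations}

\begin{definition}[\cite{ZZ}]\label{def:relA}
Let $1\leq k\leq d/2$. A representation $\rho\colon\Gamma\to\SL_d(\R)$ is \emph{relatively $k$-Anosov} if there are continuous equivariant maps $\xi^k\colon\Lambda\to\Gr_k(\R^d)$ and $\xi^{d-k}\colon\Lambda\to\Gr_{d-k}(\R^d)$ such that:
\begin{itemize}
\item[(i)] $\xi^k(x)$ is transverse to $\xi^{d-k}(y)$ whenever $x\neq y$;
\item[(ii)] if $\gamma_n\to x\in\Lambda$ and $\gamma_n^{-1}\to y\in\Lambda$, then $\rho(\gamma_n)U\to\xi^k(x)$ for each $k$-plane $U$ transverse to $\xi^{d-k}(y)$.
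\end{itemize}
\end{definition}

Given such a $\rho$, put $V=\wedge^k\R^d$ and $\tau=\wedge^k\rho$. Define a line and a hyperplane in $V$ by
\[
\xi(x)=\wedge^k\xi^k(x),\qquad \xi^*(x)=\big\{v\in V: v\wedge\big(\wedge^{d-k}\xi^{d-k}(x)\big)=0\big\}.
\]
When $k=1$, these are just the two limit maps of $\rho=\tau$. In general they are continuous and equivariant, and $\xi(x)\not\subset\xi^*(y)$ for $x\neq y$ by (i).

Say that a sequence $(\gamma_n)$ in $\Gamma$ has \emph{limit data} $(x,y,T)$ if $\gamma_n\to x\in\Lambda$, $\gamma_n^{-1}\to y\in\Lambda$, and $c_n\tau(\gamma_n)\to T\neq0$ in $\mathrm{End}(V)$ for some scalars $c_n>0$. By compactness, every sequence of distinct elements has a subsequence with limit data. The following standard lemma contains everything we need about $\rho$.

\begin{lemma}\label{lem:rankone}
\textup{(1)} If $(\gamma_n)$ has limit data $(x,y,T)$, then $\im T=\xi(x)$ and $\ker T=\xi^*(y)$.

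\textup{(2)} For $x,y\in\Lambda$, we have $\xi(x)\subset\xi^*(y)$ if and only if $x=y$.
\end{lemma}

\begin{proof}
(1) By (ii), $T$ maps $\wedge^kU$ into $\xi(x)$ whenever $U$ is transverse to $\xi^{d-k}(y)$. Such $U$ are dense in $\Gr_k(\R^d)$, so the lines $\wedge^kU$ span $V$, and $\im T=\xi(x)$. Now choose $z\neq x$. The map $\tau(\gamma_n)$ sends $\xi^*(\gamma_n^{-1}z)$ to $\xi^*(z)$, and $\gamma_n^{-1}z\to y$ by (C2). In the limit, $T(\xi^*(y))\subset\xi^*(z)\cap\xi(x)=0$. Hence $\ker T=\xi^*(y)$.

(2) It remains to show that $\xi(x)\subset\xi^*(x)$. Choose $\gamma_n\to x$ such that $(\gamma_n)$ and $(\gamma_n^{-1})$ have limit data $(x,y,T)$ and $(y,x,T')$. Then $T'T$ is a scalar map of rank at most $1<\dim V$, so it is zero. Thus $\xi(x)=\im T\subset\ker T'=\xi^*(x)$.
\end{proof}

\subsection{Removing torsion}\label{sec:torsion}
The kernel of $\tau$ is finite, since $T$ cannot be the identity in Lemma~\ref{lem:rankone}(1). It acts trivially on $\Lambda$, since $\xi$ is injective by Lemma~\ref{lem:rankone}(2). By Selberg's lemma \cite{Sel}, the finitely generated linear group $\tau(\Gamma)$ has a torsion-free subgroup $G$ of finite index. This is again a finitely generated non-elementary convergence group on $\Lambda$ with limit set $\Lambda$. Sequences in $G$ lift to sequences in $\Gamma$ with the same limits, so Lemma~\ref{lem:rankone} holds for the inclusion $G<\GL(V)$. By the next lemma, it is enough to prove our results for $G$.

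\begin{lemma}\label{lem:finite}
Let $F$ be a finite normal subgroup of $\Gamma$. If $\Gamma/F$ is virtually free or virtually a surface group, then so is $\Gamma$.
\end{lemma}

\begin{proof}
The centralizer of $F$ has finite index. So, after passing to a finite-index subgroup and intersecting $F$ with it, we may assume that $F$ is central and that $Q=\Gamma/F$ is free or an orientable surface group. The extension is classified by an element of $H^2(Q;F)$. This group is zero in the first case. In the second case it is $F$, and passing to a cover of degree $|F|$ multiplies the class by $|F|$, which kills it. So the extension splits over a finite-index subgroup of $Q$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:SL3} and Theorem~\ref{thm:Sp}}

By \S\ref{sec:torsion}, we may assume that $\Gamma$ is a torsion-free subgroup of $\GL(V)$ satisfying Lemma~\ref{lem:rankone}, and we drop $\tau$ from the notation. We may also assume that $\Gamma$ is not free. By Lemma~\ref{lem:stallings}, we can then fix a one-ended subgroup $H<\Gamma$.

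\subsection{One-ended subgroups and their domains}
We begin with a well-known observation.

\begin{lemma}\label{lem:connected}
The limit set $\Lambda_H$ is connected.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_H=A\sqcup A'$, with $A$ and $A'$ compact and non-empty. Choose disjoint open neighborhoods $U\supset A$ and $U'\supset A'$ in $\overline\Gamma$, and put $E=H\cap U$. Both $E$ and $H\smallsetminus E$ are infinite. Any sequence of distinct elements of $E$ has a subsequence $h_n\to x\in A$. For $s\in H$ we then have $h_ns\to x$ by (C1), so $h_ns\in E$ for large $n$. Thus $E$ is almost invariant, which is impossible since $H$ is one-ended.
\end{proof}

Consider the $H$-invariant open set
\[
\Omega_H=\proj(V)\smallsetminus\bigcup_{y\in\Lambda_H}\proj(\xi^*(y)).
\]
By Lemma~\ref{lem:rankone}(2), for $z\in\Lambda$ we have
\begin{equation}\label{eq:omega}
\xi(z)\in\Omega_H\iff z\notin\Lambda_H.
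\end{equation}

\begin{proposition}\label{prop:dichotomy}
\textup{(1)} If $\Omega_H=\varnothing$, then $\Lambda\cong S^1$, and $\Gamma$ is virtually a free group or a surface group.

\textup{(2)} If $\Omega_H\neq\varnothing$, then its preimage in $V\smallsetminus\{0\}$ is $C\sqcup-C$ for an open convex cone $C$, and $\Omega_H\cong\R^{\dim V-1}$.
\end{proposition}

\begin{proof}
(1) By \eqref{eq:omega} we have $\Lambda=\Lambda_H$, so $\Lambda$ is connected. Take distinct $x,y\in\Lambda$ and non-zero vectors $u\in\xi(x)$ and $w\in\xi(y)$. For $z\neq x,y$, neither vector lies in $\xi^*(z)$, so there is a unique $t(z)\neq0$ with $u+t(z)w\in\xi^*(z)$. This defines a continuous map
\[
t\colon\Lambda\smallsetminus\{x,y\}\to\R\smallsetminus\{0\}.
\]
It is onto. Indeed, for $r\neq0$ the vector $u+rw$ lies in some $\xi^*(z)$ because $\Omega_H=\varnothing$, and it lies in neither $\xi^*(x)$ nor $\xi^*(y)$ by Lemma~\ref{lem:rankone}(2). So $\Lambda\smallsetminus\{x,y\}$ is disconnected, and $\Lambda\cong S^1$ by Theorem~\ref{thm:circle}.

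Being torsion-free, $\Gamma$ acts faithfully on $\Lambda$. By Theorem~\ref{thm:convergence}, its orientation-preserving subgroup is isomorphic to a torsion-free Fuchsian group, which is free or a surface group.

(2) Fix $[v]\in\Omega_H$. For $y\in\Lambda_H$, let $\phi_y$ be the linear form with kernel $\xi^*(y)$ and $\phi_y(v)=1$. If $[w]\in\Omega_H$, the continuous function $y\mapsto\phi_y(w)$ never vanishes on $\Lambda_H$, so it has constant sign by Lemma~\ref{lem:connected}. We may therefore take
\[
C=\{w\in V:\phi_y(w)>0\text{ for all }y\in\Lambda_H\}.
\]
For any $y\in\Lambda_H$, the set $\Omega_H$ is homeomorphic to $C\cap\phi_y^{-1}(1)$, which is a non-empty open convex subset of an affine hyperplane.
\end{proof}

\subsection{The \texorpdfstring{$\SL_3(\R)$}{SL(3,R)} case}\label{sec:SL3}

\begin{proof}[Proof of Theorem~\ref{thm:SL3}]
Here $V=\R^3$. By Proposition~\ref{prop:dichotomy}, we may assume that $\Omega_H\cong\R^2$.

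\smallskip
\noindent\textbf{The action of $H$ on $\Omega_H$ is free and properly discontinuous.}
Let $(h_n)$ be distinct elements of $H$, and let $(p_n)$ lie in a compact subset of $\Omega_H$. Pass to a subsequence so that $p_n\to p\in\Omega_H$ and $(h_n)$ has limit data $(x,y,T)$. Then $x,y\in\Lambda_H$, so $p\not\subset\xi^*(y)=\ker T$. Therefore
\begin{equation}\label{eq:escape}
h_np_n\to Tp=\xi(x)\in\xi(\Lambda_H).
\end{equation}
This limit lies outside $\Omega_H$ by \eqref{eq:omega}, so the action is properly discontinuous. It is free because $H$ is torsion-free.

\smallskip
\noindent\textbf{The boundary $\partial\Omega_H$ lies in $\xi(\Lambda_H)$.}
The surface $\Omega_H/H$ has fundamental group $H$, which is not free. So it is compact by Theorem~\ref{thm:open}, and $\Omega_H=HK$ for a compact set $K\subset\Omega_H$. A point of $\partial\Omega_H$ is then a limit of points $h_np_n$ with $p_n\in K$ and the $h_n\in H$ distinct. Now apply \eqref{eq:escape}.

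\smallskip
\noindent\textbf{We have $\Lambda_H=\Lambda$.}
Suppose that $z\in\Lambda\smallsetminus\Lambda_H$. The projective line $\ell=\proj(\xi^*(z))$ contains the point $\xi(z)$, which lies in $\Omega_H$ by \eqref{eq:omega}. It is not contained in $\Omega_H$, since any two lines in $\proj(\R^3)$ meet. So $\ell$ meets $\partial\Omega_H\subset\xi(\Lambda_H)$. This contradicts Lemma~\ref{lem:rankone}(2).

\smallskip
It follows that all of $\Gamma$ preserves $\Omega_H$. The first step now applies with $\Gamma$ in place of $H$, and shows that this action is free and properly discontinuous. Hence $\Gamma$ is the fundamental group of the closed aspherical surface $\Omega_H/\Gamma$. This is not a torus or a Klein bottle, because $\Gamma$ contains a non-abelian free group. So $\Gamma$ is a surface group.
\end{proof}

\subsection{The symplectic case}\label{sec:Sp}

\begin{proposition}\label{prop:symplectic}
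If $H$ preserves a symplectic form $\omega$ on $V$, then $\Omega_H=\varnothing$.
\end{proposition}

\begin{proof}
Suppose not, and let $C$ be the cone from Proposition~\ref{prop:dichotomy}(2). After passing to a subgroup of index at most $2$, we may assume that $H$ preserves $C$. Fix $v\in C$ and put $f(h)=\omega(v,hv)$ for $h\in H$. Then
\begin{equation}\label{eq:odd}
f(h^{-1})=\omega(hv,v)=-f(h).
\end{equation}

\noindent\emph{Claim: for each $s\in H$, we have $f(h)f(hs)>0$ for all but finitely many $h\in H$.}

Otherwise there is a sequence $(h_n)$ of exceptions with limit data $(x,y,T)$, say $c_nh_n\to T$. Note that $x,y\in\Lambda_H$. Taking adjoints with respect to $\omega$ gives $c_nh_n^{-1}\to T^\dagger\neq0$. By Lemma~\ref{lem:rankone}(1) we have $\ker T^\dagger=\xi^*(x)$, so $T^\dagger v\neq0$. Thus the linear form
\[
\alpha(w)=\omega(v,Tw)=\omega(T^\dagger v,w)
\]
is non-zero. It vanishes on the hyperplane $\ker T=\xi^*(y)$, so this hyperplane is its kernel. Hence $\alpha$ has no zero on the convex set $C$, which contains $v$ and $sv$. It follows that
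\[
c_n^2f(h_n)f(h_ns)\to\alpha(v)\alpha(sv)>0.
\]
This contradicts the choice of $(h_n)$ and proves the claim.

\smallskip
By the claim, $E=\{h\in H:f(h)>0\}$ is almost invariant. The case $s=1$ shows that $f$ has only finitely many zeros. By \eqref{eq:odd}, inversion exchanges the sets $\{f>0\}$ and $\{f<0\}$, so both are infinite. This is impossible since $H$ is one-ended.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sp} and Corollary~\ref{cor:SL}]
By Propositions~\ref{prop:symplectic} and~\ref{prop:dichotomy}(1), it suffices to find an invariant symplectic form on $V=\wedge^k\R^d$. For Theorem~\ref{thm:Sp}, let $\omega_0$ be the symplectic form on $\R^{2m}$ and take
\[
\omega(u_1\wedge\dots\wedge u_k,\,w_1\wedge\dots\wedge w_k)=\det\big(\omega_0(u_i,w_j)\big)_{i,j}.
\]
For Corollary~\ref{cor:SL}, where $d=2k$, take $\omega(u,w)=u\wedge w\in\wedge^d\R^d\cong\R$. Both forms are invariant and non-degenerate, and both are alternating because $k$ is odd.
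\end{proof}

\section{Questions}

When $\Omega_H\neq\varnothing$, the proof of Theorem~\ref{thm:SL3} builds the surface directly from the representation. Theorem~\ref{thm:convergence} enters only when the limit lines cover the projective plane, as they do for the representations studied by Barbot \cite{Bar}.

\begin{question}
Let $\rho\colon(\Gamma,\Pc)\to\SL_3(\R)$ be a relatively $1$-Anosov representation whose limit lines cover $\proj(\R^3)$. Can a properly discontinuous action of $\Gamma$ on a plane be constructed directly from $\rho$?
\end{question}

\end{document}
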